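\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gs}{\mathsf G}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Ms}{\mathsf M}
\newcommand{\As}{\mathsf A}
\newcommand{\Ns}{\mathsf N}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\fa}{\mathfrak a}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hor}{\mathcal H}
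\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Exotic horospherical measures]{Exotic horospherical measures on\\ Anosov homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim proved that, for a Zariski dense Borel Anosov subgroup, every ergodic horospherical invariant Radon measure on the minimal set is a Burger--Roblin measure. We prove that in $\SL(d,\R)$, $d\ge10$, Borel is the only Anosov type for which such a classification holds.

For every other type we construct an open set of Zariski dense Anosov subgroups, including subgroups of any given lattice, whose minimal sets carry fully supported ergodic horospherical measures that vanish on every orbit and are singular to all their diagonal translates. On each of these spaces, every metrizable Choquet simplex arises from the invariant measures of a horospherical minimal set. Outside the minimal set, such measures exist for an open set of Borel Anosov subgroups as well. The proof rests on a specification property for closed horospheres.
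\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Horospherical actions are known for having few invariant measures. This paper shows that they can have a great many, on homogeneous spaces as well behaved as Anosov quotients.

Let $\Gs$ be a connected semisimple real algebraic group, and let $\Ps=\Ms\As\Ns$ be a Langlands decomposition of a minimal parabolic subgroup. For a Zariski dense discrete subgroup $\Ga<\Gs$, the space $\Ga\ba\Gs$ has exactly one $\Ps$-minimal set, denoted $\E_\Ga$. We study Radon measures on $\Ga\ba\Gs$, and especially on $\E_\Ga$, that are invariant under the right action of $\Ns\Ms$.

For lattices, they were determined by Furstenberg \cite{Fur}, Veech \cite{Vee} and Dani \cite{Dani}, in forerunners of Ratner's theorem \cite{Rat}. Burger \cite{Bur} and Roblin \cite{Rob} treated geometrically finite groups in rank one. There, an ergodic measure lives on a closed orbit or is quasi-invariant under $\As$. This dichotomy was extended to regular covers and other geometrically infinite manifolds (\cite{LS}, \cite{LL}), and to finitely generated Kleinian groups \cite{Lan}. The $\As$-quasi-invariant ergodic measures are the \emph{Burger--Roblin measures}, which are built from Patterson--Sullivan measures \cite{ELO}. In all these settings there is no measure of the following kind.

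\begin{definition}
A non-zero $\Ns\Ms$-invariant ergodic Radon measure on $\Ga\ba\Gs$ is \emph{exotic} if it vanishes on every $\Ns\Ms$-orbit and is singular to its translate by every non-trivial element of $\As$.
\end{definition}

Conservative horocycle invariant Radon measures that are singular with respect to the geodesic flow were found only recently, by Dal'Bo--Farre--Landesberg--Minsky \cite{DFLM}, on specially designed hyperbolic surfaces of infinite type. We know of no example in the literature with $\Ga$ finitely generated.

\subsection{Work of Choi--Kim and the remaining problem}

In higher rank, the basic discrete subgroups of infinite covolume are the $\Ps_\theta$-Anosov subgroups, where the \emph{type} $\theta$ is a non-empty set of simple roots. Such a subgroup is \emph{Borel Anosov} when $\theta$ can be taken to contain all simple roots. The following theorem solved problems of Landesberg--Lee--Lindenstrauss--Oh \cite{LLLO} and of Oh \cite{Oh}.

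\begin{theorem}[{Choi--Kim \cite{CK}}]\label{thm:CK}
If $\Ga<\Gs$ is Zariski dense and Borel Anosov, then every $\Ns\Ms$-invariant ergodic Radon measure on $\E_\Ga$ is proportional to a Burger--Roblin measure.
\end{theorem}

By the work of Lee--Oh \cite{LO}, these measures form a space homeomorphic to $\R^{\operatorname{rank}\Gs}$. Choi and Kim also treat all types $\theta$. However, they then require invariance under a larger group, which contains the non-compact semisimple part of a Levi subgroup of $\Ps_\theta$. They also point out that the complement of $\E_\Ga$, which is trivial in rank one, need not be so in higher rank. Thus two cases were left open for the horospherical action itself.

\begin{problem}\label{prob}
Let $\Ga$ be a Zariski dense Anosov subgroup. Does the dichotomy between Burger--Roblin measures and closed orbits hold
\begin{enumerate}
\item on $\E_\Ga$, when $\Ga$ is not Borel Anosov?
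\item on all of $\Ga\ba\Gs$, when $\Ga$ is Borel Anosov?
\end{enumerate}
\end{problem}

Part (1) matters because the Borel Anosov condition is very restrictive. There is also some reason to hope for a positive answer. Kim--Zimmer \cite{KZ} have extended existence, uniqueness and ergodicity theorems for Patterson--Sullivan measures on $\Gs/\Ps$ to Anosov subgroups of every type.

\subsection{Main results}

We show that both answers are negative, and that the failure is stable under deformation. From now on,
\[
\Gs=\SL(d,\R),
\]
and we identify the simple roots with $1,\dots,d-1$. Recall that $\Ps_i$-Anosov and $\Ps_{d-i}$-Anosov are the same condition. Spaces of Radon measures carry the vague topology.

\begin{theorem}\label{thm:main}
Let $d\ge10$ and $1\le k\le d/2$. There are a finitely generated free group $\mathbb F$ and an open set $\mathcal O\subset\Hom(\mathbb F,\Gs)$ such that every lattice in $\Gs$ contains the image of some member of $\mathcal O$, and the following holds for every $\rho\in\mathcal O$ and $\Ga=\rho(\mathbb F)$.
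\begin{enumerate}
\item $\Ga$ is Zariski dense, and is $\Ps_i$-Anosov for all $i\notin\{k,d-k\}$.
\item There is a non-zero closed convex cone $\mathscr C$ of $\Ns\Ms$-invariant Radon measures on $\E_\Ga$ in which measures on single closed orbits are dense, and exotic measures with support equal to $\E_\Ga$ are residual.
\item For every metrizable Choquet simplex $\mathbf K$, there is a closed $\Ns\Ms$-minimal set $Z\subset\E_\Ga$ whose cone of invariant Radon measures has a base affinely homeomorphic to $\mathbf K$. Every ergodic measure on $Z$ is exotic, and the translates $Za$, $a\in\As$, are pairwise disjoint.
\end{enumerate}
\end{theorem}

In particular this happens for some Anosov subgroups of $\SL(d,\Z)$, so the examples do not depend on Liouville-type parameters. By (3), the ergodic measures on one such space admit no finite-dimensional description, even up to scaling and translation by $\As$. Combined with Theorem \ref{thm:CK}, this determines the Anosov types for which horospherical measure rigidity holds.

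\begin{corollary}\label{cor:types}
Let $d\ge10$ and let $\theta\subset\{1,\dots,d-1\}$ be non-empty. The following are equivalent.
\begin{enumerate}
\item For every Zariski dense $\Ps_\theta$-Anosov subgroup $\Ga<\Gs$, each $\Ns\Ms$-invariant ergodic Radon measure on $\E_\Ga$ is proportional to a Burger--Roblin measure or is carried by a closed orbit.
\item $\theta\cup(d-\theta)=\{1,\dots,d-1\}$, that is, $\theta$ is the Borel type.
\end{enumerate}
\end{corollary}

\subsection{Borel Anosov subgroups}

The restriction to $\E_\Ga$ in Theorem \ref{thm:CK} cannot be removed either.

\begin{theorem}\label{thm:Borel}
Let $d\ge6$. There is an open set of Zariski dense Borel Anosov representations of a free group into $\Gs$, containing representations into every lattice, with the following property. For each image $\Ga$, the conclusion of Theorem \ref{thm:main}(3) holds with $\E_\Ga$ replaced by $(\Ga\ba\Gs)\smallsetminus\E_\Ga$.
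\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:main} needs only $d\ge6$ when $k=1$. It needs only $d\ge8$ when $k=2$, which gives projective Anosov subgroups. We do not treat the remaining small dimensions or other Lie groups, and we do not claim that every Anosov subgroup which is not Borel Anosov has exotic measures.
\end{remark}

\subsection{On the proof}

We work with the dual action of $\Ga$ on $\Gs/\Ns\Ms$. The main step is Theorem \ref{thm:link}. It provides a family of closed orbits in which the sum of the counting measures of any two orbits is a limit of counting measures of single orbits. This plays the role of specification in Sigmund's work \cite{Sig}, and of linkability in the work of Gelfert--Kwietniak \cite{GK}. The deduction of generic properties from it follows \cite{Sig} and \cite{CS}.

Our orbits are based at flags obtained from the attracting flag of an infinite word by exchanging its $k$-th and $(k+1)$-st directions. Such an orbit returns to a compact set only when an exponentially accurate linear coincidence occurs. To join two orbits, we must force one coincidence and prevent all the others. We force it with a \emph{blender}, a mechanism due to Bonatti--D\'iaz \cite{BD}, in the form of a covering property as in \cite{BKR}. Our blender leaves a free choice of signs at each step. The Anosov property makes every unwanted coincidence transverse to the wanted one, so random signs avoid all of them. The $\As$-coordinate is matched using Benoist's non-arithmeticity theorem, which in \cite{CK} serves the opposite purpose of producing quasi-invariance. Finally, one generator with a rotation block puts our flags in the limit set.

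\subsection{Organization}

Section \ref{sec:prelim} contains background and a criterion for limit sets to be unions of circles. The groups are constructed in Section \ref{sec:groups}. Section \ref{sec:returns} describes the returns of an orbit to a compact set, and Section \ref{sec:link} proves the linking theorem. Section \ref{sec:measures} constructs the measures and ends with the proofs of the statements above.

\section{Horospherical foliation and limit sets}\label{sec:prelim}

We take $\Ps$ to be upper triangular, so that $\Ms$ is finite and $\F=\Gs/\Ps$ is the space of flags $\zeta=(\zeta^1,\dots,\zeta^{d-1})$ in $\R^d$. Set $\zeta^0=0$. Let $e_1,\dots,e_d$ be the standard basis and $E_{i,j}$ the elementary matrices. The standard flag and its opposite are $F_+$ and $F_-$.

\subsection{Iwasawa cocycle}

For an $i$-plane $E$, let $\widehat E\in\wedge^i\R^d$ be a unit vector representing it. Put $J(g,E)=\|g\widehat E\|$, and let $\|g\|_i$ be the norm of $g$ on $\wedge^i\R^d$. On $\fa=\operatorname{Lie}\As$, let $\omega_i$ be the sum of the first $i$ diagonal entries, so that the simple roots are $\alpha_i=2\omega_i-\omega_{i-1}-\omega_{i+1}$. The Iwasawa cocycle $\sigma:\Gs\times\F\to\fa$ is given by $\omega_i(\sigma(g,\zeta))=\log J(g,\zeta^i)$. We identify
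\[
\Hor=\Gs/\Ns\Ms=\F\times\fa,\qquad g(\zeta,\chi)=(g\zeta,\chi+\sigma(g,\zeta)).
\]
The right action of $\As$ becomes translation in $\fa$, which we write as $y\mapsto y+\chi$ on points and $\mu\mapsto\mu^\chi$ on measures.

By the usual duality, $\Ns\Ms$-invariant Radon measures on $\Ga\ba\Gs$ correspond linearly and homeomorphically to $\Ga$-invariant Radon measures on $\Hor$. Closed invariant sets correspond in the same way. Exotic measures correspond to non-atomic ergodic measures $\mu$ with $\mu^\chi\perp\mu$ for all $\chi\ne0$.

Fix a singular value decomposition of each $g\in\Gs$. Let $\varsigma_1(g)\ge\dots\ge\varsigma_d(g)$ be the singular values, and $U_i(g)$ the span of the first $i$ left singular vectors. By \cite{KLP} and \cite{BPS}, a representation $\rho$ of a finitely generated group is $\Ps_i$-Anosov if and only if $(\varsigma_{i+1}/\varsigma_i)(\rho(\ga))$ decays exponentially in the word length $|\ga|$.

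For a $k$-plane $E$, set
\[
\Delta(g,E)=J(g,E)/\|g\|_k .
\]
This is a $1$-Lipschitz function of $\widehat E$. We will use the inequalities
\begin{equation}\label{eq:Delta}
\Delta(g,E)\ge\big\|\widehat E\wedge\widehat{U_{d-k}(g^{-1})}\big\|,
\qquad
2\log\Delta(g,\zeta^k)\le\alpha_k(\sigma(g,\zeta)).
\end{equation}
The first comes from the component of $\widehat E$ along the top singular vector of $\wedge^kg$. The second follows from $J(g,\zeta^{k-1})J(g,\zeta^{k+1})\le\|g\|_{k-1}\|g\|_{k+1}\le\|g\|_k^2$.

\subsection{Limit sets}

Let $\lambda(g)\in\fa$ be the Jordan projection, the decreasing list of logarithms of moduli of eigenvalues of $g$. We call $g$ loxodromic if these are distinct.

\begin{theorem}[{Benoist \cite{Ben1}, \cite{Ben2}}]\label{thm:Benoist}
A Zariski dense subgroup $\Ga<\Gs$ has a unique minimal set $\La\subset\F$. It is Zariski dense, and it is the closure of the set of attracting flags of loxodromic elements of $\Ga$. The Jordan projections of any Zariski dense subsemigroup of $\Gs$ generate a dense subgroup of $\fa$.
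\end{theorem}

The set $\E_\Ga$ corresponds to $\La\times\fa$. Forgetting the $k$-plane of a flag defines a fibration of $\F$ by circles. We call $\La$ \emph{saturated} if it is a union of these circles. See \cite{DDT} for other results on fibers of limit sets.

\begin{lemma}\label{lem:saturated}
Let $\rho$ be a Zariski dense representation of a finitely generated group. Suppose that some $\rho(r)$ has eigenvalues with
\[
|\lambda_1|>\dots>|\lambda_k|=|\lambda_{k+1}|>\dots>|\lambda_d|,
\]
and that $\lambda_k/\lambda_{k+1}$ is not a root of unity. Then every Zariski dense representation close enough to $\rho$ has saturated limit set.
\end{lemma}

\begin{proof}
For $\rho$ and for nearby representations, $r$ preserves a splitting $\R^d=E^+\oplus E\oplus E^-$, where $E$ is the plane belonging to $\lambda_k$ and $\lambda_{k+1}=\bar\lambda_k$, and $E^+$ belongs to the larger eigenvalues. The circle over the attracting partial flag of $r$ is identified with $\mathbb P(E)$. It has an angle metric for which $r$ is a rotation. Let $\La_0$ be the intersection of $\La$ with this circle.

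Suppose that the partial flag of $\zeta$ lies in the basin of attraction of $r$, which is Zariski open. Let $\varpi(\zeta)\in\mathbb P(E)$ be the projection of the line $\zeta^k\cap(E\oplus E^-)$ along $E^-$. Then $r^n\zeta$ is asymptotic to $r^n\varpi(\zeta)$. Since rotations are recurrent, $\zeta\in\La$ implies $\varpi(\zeta)\in\La_0$. In particular $\La_0\ne\emptyset$.

For $\ga$ in a non-empty Zariski open subset of $\Gs$, the map $\varpi\circ\ga$ is defined on the circle and is a projective automorphism $f$ which is not an isometry. Choose such a $\ga$ in the image of $\rho$. Then $f\La_0\subset\La_0$, and $f^{-1}$ strictly expands some closed arc $I$. For $\rho$ the rotation is irrational. Hence, for all nearby representations, every $r$-orbit in the circle is $|I|/10$-dense and $f^{-1}$ still expands $I$.

If $\La_0$ were not the whole circle, a power of $r$ would move a longest complementary arc into $I$. Its image under $f^{-1}$ would be a longer arc missing $\La_0$, which is impossible. So $\La$ contains a whole circle. The union of the circles contained in $\La$ is closed and invariant, and equals $\La$ by minimality.
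\end{proof}

\section{A family of Anosov subgroups}\label{sec:groups}

For the rest of the paper, fix $1\le k\le d/2$, put $m=k+1$, and assume that there is an integer $j$ with
\begin{equation}\label{eq:j}
3\le j\le d-k-2,\qquad j\notin\{k,k+1\}.
\end{equation}
In particular $d\ge k+5$. Our main generators will have a huge singular value gap at $k$, a gap of size about $10$ at $m$, and large gaps elsewhere.

\subsection{Letters and flags}

Let $\cB$ be the set of vectors $a=(a_{m+1},\dots,a_d)$ with
\[
a_{m+1}\in\tfrac1{20}\Z\cap[-\tfrac12,\tfrac12],\qquad a_i=\pm\tfrac12\quad(i\ge m+2).
\]
We regard these vectors as letters, and call $(a_{m+2},\dots,a_d)$ the \emph{sign} of $a$. Fix $b\in\cB$ and two new letters $b'$ and $r$. Put
\[
\cA=\cB\cup\{b'\},\qquad \cS=\cA^{\pm1}\cup\{r^{\pm1}\},
\]
and let $\mathbb F$ be the free group on $\cA\cup\{r\}$. Define unipotent matrices by
\begin{gather*}
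\nu_a=1+\sum_{i>m}a_iE_{i,m},\qquad \nu'_a=1\qquad(a\in\cB),\\
\nu_{b'}=\nu_{r}=\nu_{r^{-1}}=1,\qquad \nu'_{b'}=1+\tfrac1{100}E_{k,m+1}.
\end{gather*}
Let $m_0=\min(m,d-m)$ and $X=\sum_{i=1}^{m_0}E_{d-m_0+i,\,i}$, so that $X^2=0$. For small distinct numbers $\tau_s$, define the \emph{frames}
\[
h_s=(1+\tau_sX)\nu_s\quad(s\in\cA\cup\{r^{\pm1}\}),\qquad
h'_a=(1+\tau_aX^{\top})\nu'_a\quad(a\in\cA).
\]
They attach a flag to each letter of $\cS$, namely $F_s=h_sF_+$ and $F_{a^{-1}}=h'_aF_-$.

Because the gap at $m$ stays bounded, we need a separate computation in $\wedge^m\R^d$. Let $e_+,e'_+,e_-,e'_-$ be the basis vectors with index sets
\begin{gather*}
\{1,\dots,m\},\qquad\{1,\dots,m-1,m+1\},\\
\{d-m+1,\dots,d\},\qquad\{d-m,d-m+2,\dots,d\},
\end{gather*}
and let $\eta_+,\eta'_+,\eta_-,\eta'_-$ be the corresponding coordinates of a vector $\eta$. Define subsets of $\mathbb P(\wedge^m\R^d)$ by
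\[
I^m_s=\{[h_s(e_++ye'_+)]:|y|\le\tfrac15\}\quad(s\in\cA),
\]
and, if $d=2m$,
\[
I^m_{a^{-1}}=\{[h'_a(e_-+ye'_-)]:|y|\le\tfrac15\}\quad(a\in\cA).
\]
For all other $s\in\cS$ and $1\le i<d$, put $I^i_s=\{F_s^i\}$.

\begin{lemma}\label{lem:segments}
Let the $\tau_s$ be small enough, let $s,t\in\cS$ with $t\ne s^{-1}$, and let $[\omega]\in I^m_t$.
\begin{enumerate}
\item If $s\in\cA$, then $\eta=(h'_s)^{-1}\omega$ satisfies $|\eta'_+|<|\eta_+|$.
\item If $s\notin\cA$, then $\eta=(h_{s^{-1}})^{-1}\omega$ satisfies $\eta_-\ne0$. If also $d=2m$, then $|\eta'_-|<|\eta_-|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega$ as in the definitions above, with $y=0$ when $I_t^m$ is a point. Two cases can be checked with all $\tau_s=0$. In (1) with $t\notin\cA^{-1}$, we get $\eta_+=1$ and $|\eta'_+|\le7/10$. In (2) with $t\in\cA^{-1}$, we get $|\eta_-|\ge9/10$, and $|\eta'_-|\le1/5$ if $d=2m$. In the other two cases, $\tau\ne0$ denotes the difference of the two parameters involved.

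In (1) with $t=a^{-1}$, we have $\eta=(\nu'_s)^{-1}(1+\tau X^\top)\nu'_a(e_-+ye'_-)$. The matrices $\nu'$ have an effect only if $d\le2m$. In that case $k\ge3$, and they only add a multiple of $e_k$ to the factor $e_{m+1}+ye_m+\tau e_1$. So the minor $\eta_+$ is triangular up to reordering, and equals $\pm\tau^{m_0}$. One factor of $\eta$ is $e_d+\tau e_m$ if $d\ge2m$, and $e_m$ if $d<2m$. Hence $\eta'_+=0$.

In (2) with $t\notin\cA^{-1}$, we have $\eta=\nu_{s^{-1}}^{-1}(1+\tau X)\nu_t(e_++ye'_+)$. If $d<2m$, then $\eta_-=\pm\tau^{m_0}$. If $d\ge2m$, then $\eta$ is the product of the vectors $e_i+\tau e_{d-m+i}$, $i<m$, and a vector whose last coordinate lies in $\tau+\frac12\Z$. So $\eta_-\ne0$. When $d=2m$, the factor $e_1+\tau e_{m+1}$ gives $\eta'_-=0$.
\end{proof}

The conclusion of the lemma is open in the frames. We perturb the frames slightly so that they also satisfy the following conditions, each of which is Zariski open and non-empty.
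\begin{itemize}
\item[(G1)] The flags $F_s$, $s\in\cS$, are pairwise transverse.
\item[(G2)] For distinct $s,s',s''$, the hyperplane $H_{s,s'}=F_s^{k-1}+F_{s'}^{d-k}$ does not contain $F^1_{s''}$.
\item[(G3)] For distinct $s,s',s''$, let $\Pi$ be one of the subspaces
\[
F_s^{d-1}\cap H_{s,s'},\qquad H_{s,s'}\cap H_{s,s''},\qquad F_s^{k-1}+F_{s'}^{d-k-2}.
\]
Then $\Pi+F^j_t=\R^d$ for each letter $t$ not used to define $\Pi$.
\item[(G4)] Let $\mathrm{pr}$ be the coordinate projection of $\mathfrak{sl}_d$ onto $\R E_{1,d}$. The pairwise products of the operators $\Ad(h_a)\circ\mathrm{pr}\circ\Ad(h'_a)^{-1}$, $a\in\cB$, span $\operatorname{End}(\mathfrak{sl}_d)$.
\end{itemize}
Condition (G3) can be met because $\Pi$ has codimension at most $3\le j$. For (G4), note that $\#\cB=21\cdot2^{d-k-2}\ge d^2$. So generically the images of these rank one operators span, the images of their transposes span, and no product of two of them vanishes.

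\subsection{The representations}

Let $D=\operatorname{diag}(D_1,\dots,D_d)\in\As$ be defined by
\[
D_i/D_{i+1}=e^T\ \ (i\le k),\qquad D_m/D_{m+1}=10,\qquad D_i/D_{i+1}=e^S\ \ (i>m).
\]
Let $D_*\in\As$ have ratio $1$ at $i=k$ and ratio $e^{T_*}$ at all other $i$. Let $R_\vartheta$ be the rotation by $\vartheta$ in the plane $\langle e_k,e_{k+1}\rangle$. Choose $g\in\Gs$ with $gF_\pm=F_{r^{\pm1}}$.

We call $\rho:\mathbb F\to\Gs$ \emph{adapted} if
\[
\rho(a)=\tilde h_aD(\tilde h'_a)^{-1}\quad(a\in\cA),\qquad\rho(r)=g_1R_\vartheta D_*g_2^{-1},
\]
where $\tilde h_a$, $\tilde h'_a$ and $g_1,g_2$ lie in fixed small open neighborhoods of $h_a$, $h'_a$ and $g$. Here $S$ is a fixed large number, $T\ge S$ is any sufficiently large number, $T_*\ge T$, and $\vartheta$ is arbitrary. Adapted representations form an open set. We usually omit $\rho$ from the notation.

\medskip\noindent\textbf{Order of choices.}
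First fix a small $\epsilon>0$ depending only on $d$. The frames are chosen within $\epsilon$ of the matrices $\nu_s,\nu'_a$. Next come the sets $\cC_s^i$ below, then the neighborhoods of the frames and $S$, and finally $T$. The positive constants $c,C,K,L_0,\varkappa,Q$ may depend on the choices up to $S$, but \emph{not on $T$, $T_*$ or the adapted representation}. The values of $c,C,K$ may change from line to line. Constants implied by $O(\epsilon)$ depend only on $d$.
\medskip

Let $\cS_i$ be obtained from $\cS$ by removing $r^{\pm1}$ if $i\in\{k,d-k\}$, and removing $\cA^{-1}$ if $i=d-m\ne m$. Note that $\cA\subset\cS_i$ for all $i$, that $\cA^{-1}\subset\cS_{d-k}$, and that $\cS_j=\cS$. Also $\cS_{d-k+1}=\cS$ if $k>1$.

Let $s\in\cS_i$. As $S,T,T_*\to\infty$ and the neighborhoods of the frames shrink, $\wedge^is/\|s\|_i$ converges. The limit has rank two if $I_s^i$ is a segment. In the frames of $s$, it then keeps $\eta_\pm$, divides $\eta'_\pm$ by $10$, and kills the other coordinates. In all other cases the limit has image $F^i_s$, and is non-zero on exactly those $i$-planes which are transverse to $F^{d-i}_{s^{-1}}$.

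By (G1) and Lemma \ref{lem:segments}, for $t\in\cS_i\smallsetminus\{s^{-1}\}$ this limit is defined on a neighborhood of $I^i_t$ and maps that neighborhood into $I_s^i$. Choose small compact convex neighborhoods $\cC^i_s$ of $I_s^i$ in affine charts of $\mathbb P(\wedge^i\R^d)$. We take them within distance $\epsilon$ of $I_s^i$, and so small that the $\cC^j_s$ are disjoint and the conditions in Lemma \ref{lem:segments} and (G1)--(G3) hold uniformly on them. Then, for adapted representations, $s\,\cC^i_t$ lies in a fixed compact subset of the interior of $\cC^i_s$. The consequences of such a cone condition are standard; compare \cite[Section 5]{BPS}.

\begin{lemma}\label{lem:pingpong}
There are $\varkappa<1$ and $L_0\ge1$ with the following properties. Let $wt$ be a reduced word in $\cS_i$, where $t$ is a letter and $w$ begins with $s$.
\begin{enumerate}
\item $\diam w\,\cC^i_t\le C\varkappa^{|w|}$. If $i\le k$ and $wt$ is a word in $\cA$, then $\diam w\,\cC^i_t\le e^{-T|w|/2}$.
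\item $\varsigma_{i+1}(w)/\varsigma_i(w)\le C\varkappa^{|w|}$. If $|w|\ge L_0$, then $U_i(w)\in\cC^i_s$.
\item If $w=s$, then $J(s,E)\ge c\|s\|_i$ for every $i$-plane $E\in\cC^i_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each letter contracts the Hilbert metrics by a uniform factor \cite{Bir}. If $i\le k$, a letter of $\cA$ has Lipschitz constant at most $Ce^{-T}$ on $\cC^i_t$. This gives (1). The set $\cC^i_t$ contains the lines of a fixed basis of $\wedge^i\R^d$. So (1) shows that $\wedge^iw/\|w\|_i$ is within $C\varkappa^{|w|}$ of a rank one operator with image in $w\,\cC^i_t$, which gives (2). Item (3) holds because the limit operator does not vanish on $\cC^i_t$.
\end{proof}

\begin{proposition}\label{prop:groups}
Every adapted representation is faithful and is $\Ps_i$-Anosov for $i\notin\{k,d-k\}$. Its restriction to $\langle\cA\rangle$ is Borel Anosov, and $\cB$ generates a Zariski dense semigroup. Every lattice of $\Gs$ contains the image of an adapted representation satisfying the hypothesis of Lemma \ref{lem:saturated}.
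\end{proposition}

\begin{proof}
Faithfulness and the Anosov properties follow from Lemma \ref{lem:pingpong}(2). For the index $d-m$, use the index $m$ and pass to inverses. The normalized operators $\Ad(a)$, $a\in\cB$, are close to those in (G4), so they act irreducibly on $\mathfrak{sl}_d$. The Zariski closure of the semigroup is an infinite algebraic group whose Lie algebra they preserve. It is therefore $\Gs$.

Let $\Ga_1$ be a lattice. By the Howe--Moore theorem \cite{HM}, if $O_1,O_2\subset\Gs$ are non-empty and open, then $\Ga_1$ meets $O_1hO_2^{-1}$ for all $h$ outside a compact set. So for large $T$ we can take $\rho(a)\in\Ga_1$ for all $a\in\cA$.

The entries of $\Ga_1$ lie in a finitely generated field. Only finitely many roots of unity have degree at most $d^2$ over that field, so only finitely many occur as ratios of eigenvalues in $\Ga_1$. Choose $\vartheta$ so that $e^{2\sqrt{-1}\vartheta}$ is non-real and is none of these. Suppose that $g_1,g_2$ are very close to $g$ and $T_*$ is very large. Then $\wedge^i\rho(r)$ is proximal for $i\ne k$, and the two leading eigenvalues of $\wedge^k\rho(r)/\|D_*\|_k$ are close to $e^{\pm\sqrt{-1}\vartheta}$. Their ratio is $\lambda_k/\lambda_{k+1}$. By Howe--Moore again, such a $\rho(r)$ can be found in $\Ga_1$.
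\end{proof}

\section{Returns to compact sets}\label{sec:returns}

Fix an adapted representation. In this section and the next, $\Ga$ is either its image or the subgroup generated by $\cA$.

\subsection{Flags with two directions exchanged}

For $x\in\cA^\Z$ and $n\in\Z$, Lemma \ref{lem:pingpong} gives a flag and a $(d-k)$-plane
\[
p_n=\lim_{l\to\infty}x_{n+1}\cdots x_{n+l}F_b,\qquad
q_n=\lim_{l\to\infty}x_n^{-1}\cdots x_{n-l}^{-1}F_{b^{-1}}^{d-k}.
\]
The first depends only on the letters after time $n$, and the second only on the letters up to time $n$. We have $p_n^i\in\cC^i_{x_{n+1}}$ and $q_n\in\cC^{d-k}_{x_n^{-1}}$. Every non-empty word in $\cA$ is loxodromic, and $p_n$ is a limit of attracting flags, so $p_n\in\La$.

Let $V=\langle e_m,\dots,e_d\rangle$, with coordinates $(\mathsf x,\mathsf y,\mathsf z)\in\R\times\R\times\R^{d-m-1}$. Let $\pi:\R^d\to V$ be the coordinate projection. The plane $p_n^k$ is $O(\epsilon)$-close to $\ker\pi$, and $q_n$ is $O(\epsilon)$-close to $\nu'_{x_n}V$. So they are uniformly transverse, and \emph{we identify each $q_n$ with $V$ by means of $\pi$}.

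Let $v_n$ be the vector spanning $p_n^m\cap q_n$ with $\mathsf x=1$. Define a flag $\xi_n=\xi_n(x)$ by
\[
\xi_n^k=p_n^{k-1}+\R v_n,\qquad \xi_n^i=p_n^i\quad(i\ne k).
\]
Then $x_n\xi_n=\xi_{n-1}$, and $\xi_0$ is a H\"older function of $x$. If $\La$ is saturated, then $\xi_n\in\La$.

Let $A_n:V\to V$ be the map $D_m^{-1}x_n:q_n\to q_{n-1}$, and let $\bar D=D_m^{-1}D|_V$. Thus $\bar D$ fixes $\mathsf x$, divides $\mathsf y$ by $10$, and contracts $\mathsf z$ by at least $e^{-S}/10$. It does not depend on $T$.

\begin{lemma}\label{lem:coordinates}
The following hold for all $x\in\cA^\Z$ and $n\in\Z$.
\begin{enumerate}
\item $A_n=B_n\bar DB'_n$, where $B_n=\nu_{x_n}|_V+O(\epsilon)$ and $B_n'=1+O(\epsilon)$. In particular $\|A_n^{\pm1}\|\le K$.
\item $v_n$ is bounded. If $x_{n+1}\in\cB$, its $\mathsf z$-coordinate is $O(\epsilon)$-close to the sign of $x_{n+1}$. Moreover $A_nv_n=(1+O(\epsilon))v_{n-1}$.
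\item $\alpha_k(\sigma(x_n,\xi_n))\le-T+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_n=\tilde hD(\tilde h')^{-1}$. The planes $q_n$, $(\tilde h')^{-1}q_n$, $\tilde h^{-1}q_{n-1}$ and $q_{n-1}$ are graphs of bounded slope over $V$, and $D$ maps the second to the third. Now (1) follows from $\pi\nu'_a=\pi$, $\pi D=D\pi$ and $\pi\nu_a=\nu_a\pi$. The first two claims of (2) hold because $p_n^m$ is $\epsilon$-close to $I^m_{x_{n+1}}$. The vectors $A_nv_n$ and $v_{n-1}$ are proportional, and comparing $\mathsf x$-coordinates gives the factor.

By (2), $\|x_nv_n\|\le CD_m$, so $J(x_n,\xi^k_n)\le C\|D\|_{k-1}D_m$. By Lemma \ref{lem:pingpong}(3), $J(x_n,\xi_n^{k\pm1})\ge c\|D\|_{k\pm1}$. Hence $\alpha_k(\sigma(x_n,\xi_n))\le\log(D_m/D_k)+C$.
\end{proof}

\subsection{Branches}

We extend each $x\in\cA^\N$ by setting $x_n=b$ for $n\le0$, and we write $x|_n=x_1\cdots x_n$. A \emph{branch} of $x$ is a pair $(n,w)$, with $n\ge0$ and $w\in\Ga$, such that the word $x|_n\,w^{-1}$ is reduced and $w^{-1}$ does not begin with $x_{n+1}$. Every element of $\Ga$ equals $w(x|_n)^{-1}$ for exactly one branch. Put
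\[
\Delta_x(n,w)=\Delta(w,\xi^k_n(x)).
\]

\begin{lemma}\label{lem:returns}
For each $R>0$ there is $n_0$ with the following property. Let $x\in\cA^\N$, and let $(n,w)$ be a branch with $\|\sigma(w(x|_n)^{-1},\xi_0(x))\|\le R$. Then $|w|\le5d^3\max(n,n_0)$. If $n\ge n_0$, then moreover
\[
|w|\ge L_0\quad\text{and}\quad\Delta_x(n,w)\le e^{-Tn/4}.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $\sigma(w,\xi_n)$ and $\sigma(x|_n,\xi_n)$ differ by at most $R$. A decreasing vector $\chi\in\fa$ satisfies $\omega_j(\chi)\ge(\chi_1-\chi_d)/d$. So $\|s\|_j\ge ce^{T/d}$ for all $s\in\cS$, while $\|a\|_j\le Ce^{d^2T}$ for $a\in\cA$. The word $wx_{n+1}$ is reduced and $\xi_n^j\in\cC^j_{x_{n+1}}$. For large $T$, Lemma \ref{lem:pingpong}(3) therefore gives
\[
\omega_j(\sigma(w,\xi_n))\ge\frac{T|w|}{2d},\qquad\text{whereas}\qquad\omega_j(\sigma(x|_n,\xi_n))\le2d^2Tn.
\]
This proves the bound on $|w|$. By Lemma \ref{lem:coordinates}(3), $\alpha_k(\sigma(w,\xi_n))\le-Tn/2$ for large $n$. This forces $|w|\ge L_0$ for large $n$, and it bounds $\Delta_x(n,w)$ by \eqref{eq:Delta}.
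\end{proof}

\section{Linking closed orbits}\label{sec:link}

A \emph{link} is a pair of words $u=\bar ub$ and $u'=\bar u'b'$, where $\bar u,\bar u'$ are words in $\cB$. Write $\ell=|u|$ and $\ell'=|u'|$. For $z\in\cB^\N$, consider the two sequences
\[
x=uz,\qquad x'=u'z.
\]
Objects attached to $x'$ carry a prime. The flag $p=p_\ell=p'_{\ell'}$ depends only on $z$, while $q=q_\ell$ and $q'=q'_{\ell'}$ depend only on the link. We will choose $z$ so that $\xi_\ell=\xi'_{\ell'}$. This puts $\xi_0(x)$ and $\xi_0(x')$ in the same $\Ga$-orbit.

\subsection{The blender}

Define hyperplanes of $q$ and of $q'$ by
\[
W_\ell=q\cap(p^{k-1}+q'),\qquad W'_{\ell'}=q'\cap(p^{k-1}+q).
\]
Transport them to all times by $x_nW_n=W_{n-1}$ and $x'_nW'_n=W'_{n-1}$. The hyperplane $\langle e_1,\dots,e_{k-1}\rangle+\nu'_{b'}V$ meets $V$ transversely in $\{\mathsf y=0\}$. Hence $W_\ell$ is $O(\epsilon)$-close to $\{\mathsf y=0\}$, and is a Lipschitz function of $p^{k-1}$. By Lemmas \ref{lem:pingpong}(1) and \ref{lem:coordinates}(1), for $i\ge1$,
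\begin{equation}\label{eq:variation}
\text{$z|_i$ determines $W_{\ell+i}$ up to an error $K^ie^{-Ti/2}$.}
\end{equation}

Call a hyperplane of $V$ \emph{flat} if it has an equation
\[
\mathsf y-\beta_0\mathsf x-\beta\cdot\mathsf z=0,\qquad|\beta_0|<\tfrac12,\quad\|\beta\|_1<\tfrac1{100}.
\]
A word of length $i$ in $\cB$ is \emph{good} for the link if $W_\ell,\dots,W_{\ell+i}$ are flat for every $z$ beginning with this word. A sequence $z$ is good if all its prefixes are good. The empty word is good.

\begin{lemma}\label{lem:blender}
A good word can be extended to a good word by a letter of any prescribed sign. If $z$ is good, then $v_n\in W_n$ for all $n$, and $\xi_\ell=\xi'_{\ell'}$.
\end{lemma}

\begin{proof}
Take a good word of length $i$. As $z$ ranges over its continuations, the coefficient $\beta_0$ of $W_{\ell+i}$ varies by less than $1/200$. For $i=0$ this is because $\epsilon$ is small, and for $i\ge1$ it follows from \eqref{eq:variation} because $T$ is large. So there is a letter $a\in\cB$ of the prescribed sign with $|a_{m+1}-\beta_0|\le1/30$ for all continuations.

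Let $\omega$ be the displayed linear form defining $W_{\ell+i}$. The form $\omega\circ\nu_a$ has $\mathsf y$-coefficient $1$ and $\mathsf x$-coefficient of size at most $1/30+1/200<1/25$. Suppose that $z_{i+1}=a$. By Lemma \ref{lem:coordinates}(1),
\begin{equation}\label{eq:pullback}
\omega\circ A_{\ell+i+1}=\big(\tfrac1{10}+O(\epsilon)\big)\big(\mathsf y-\tilde\beta_0\mathsf x-\tilde\beta\cdot\mathsf z\big),
\end{equation}
where $|\tilde\beta_0|\le2/5+O(\epsilon)$ and $\|\tilde\beta\|_1\le O(\epsilon)+Ce^{-S}$. So $W_{\ell+i+1}$ is flat.

Now let $z$ be good. By \eqref{eq:pullback} and Lemma \ref{lem:coordinates}(2), the value at $v_{\ell+i}$ of the form defining $W_{\ell+i}$ is multiplied by at least $5$ in absolute value at each step. It is bounded, so it is zero. Thus $v_\ell\in W_\ell$, and hence $v_n\in W_n$ for all $n$. Finally,
\[
\xi^k_\ell=p^{k-1}+\R v_\ell\subset(p^{k-1}+q')\cap p^{k+1}=p^{k-1}+\R v'_{\ell'},
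\]
so the two flags agree.
\end{proof}

\subsection{Transversality}

In the Cayley tree of $\Ga$, consider the tripod formed by the ray $x$ and the segment from $u$ to $u(u')^{-1}$. We sort the elements $\ga\in\Ga$ by the point of the tripod nearest to $\ga^{-1}$. This shows that each $\ga$ has exactly one of the forms
\begin{equation}\label{eq:tripod}
\ga=w(x|_n)^{-1}\qquad\text{or}\qquad\ga=w(x'|_n)^{-1}\,u'u^{-1}.
\end{equation}
In the first form, $(n,w)$ is a branch of $x$, and $w^{-1}$ does not begin with $(b')^{-1}$ if $n=\ell$. In the second, $(n,w)$ is a branch of $x'$ with $n<\ell'$. We call these the \emph{side branches} of $x$ and of $x'$.

For a side branch $(n,w)$ of $x$, define a linear form on $\R^d$ by
\[
f(v)=\widehat{p_n^{k-1}}\wedge v\wedge\widehat{U_{d-k}(w^{-1})}\ \in\ \wedge^d\R^d=\R .
\]
By \eqref{eq:Delta}, $\Delta_x(n,w)\ge c|f(v_n)|$. The same applies to $x'$.

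\begin{lemma}\label{lem:transverse}
Let $z$ be good, and let $(n,w)$ be a side branch of $x$ with $n\ge1$ and $|w|\ge L_0$. Then $\|f|_{W_n}\|\ge c$. The same holds for $x'$, with $W'_n$ in place of $W_n$.
\end{lemma}

\begin{proof}
Put $s=x_{n+1}$ and $s'=x_n^{-1}$, and let $t$ be the first letter of $w^{-1}$. These three letters are distinct. By Lemma \ref{lem:pingpong}(2), the plane $U_{d-k}(w^{-1})$ contains $U_j(w^{-1})\in\cC^j_t$. If $k>1$, it is contained in $U_{d-k+1}(w^{-1})\in\cC_t^{d-k+1}$, which is uniformly transverse to $p_n^{k-1}\in\cC^{k-1}_s$. This uses (G1), or Lemma \ref{lem:segments}(2) when $d-k+1=m$.

Hence $\|f\|\ge c$, and $f$ vanishes on $p_n^{k-1}$ and on a $j$-plane close to $F^j_t$. The planes $p^{k-1}_n$ and $q_n$ are uniformly independent. So it suffices to show that $p_n^{k-1}+W_n$ contains a subspace close to one of the subspaces $\Pi$ of (G3), defined without using $t$.

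\emph{Case $n=\ell$.} Here $p^{k-1}+W_\ell=(p^{k-1}+q)\cap(p^{k-1}+q')$. This is close to $H_{s,b^{-1}}\cap H_{s,(b')^{-1}}$, and $t\ne(b')^{-1}$ by the definition of a side branch.

\emph{Case $n<\ell$.} Here $p_n^{k-1}+W_n=H\cap(p_n^{k-1}+q_n)$, where $H=x_{n+1}\cdots x_\ell(p^{k-1}+q')$. By (G2), the hyperplane $p^{k-1}+q'$ is uniformly transverse to $F^1_{b^{-1}}$. For large $S$, the letter $x_\ell=b$ therefore maps it into $\cC^{d-1}_b$. It follows that $H\in\cC^{d-1}_s$. So $p_n^{k-1}+W_n$ is close to $F_s^{d-1}\cap H_{s,s'}$. Side branches of $x'$ are treated in the same way, with $b$ and $b'$ exchanged.

\emph{Case $n>\ell$.} Write $x_n=\tilde hD(\tilde h')^{-1}$. Since $W_{n-1}$ is flat, $\tilde h^{-1}W_{n-1}$ contains a graph of bounded slope over $\langle e_{m+2},\dots,e_d\rangle$. Applying $D^{-1}$ reduces the slope to $Ce^{-S}$. So, for large $S$, $W_n$ contains a plane close to $F^{d-k-2}_{s'}$, and we use the third subspace in (G3).
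\end{proof}

\subsection{Avoiding all other returns}

\begin{proposition}\label{prop:avoid}
There is $Q>0$ such that the following holds for all large $T$. Given a link and a good word of length $L$, there are uncountably many good sequences $z$ beginning with this word for which
\[
\Delta_x(n,w)\ge e^{-Q\max(n,\ell,\ell',L)}
\]
for all side branches of $x$ with $L_0\le|w|\le5d^3n$, and likewise for $x'$.
\end{proposition}

\begin{proof}
For each good word and each sign, fix a good extension as in Lemma \ref{lem:blender}. Continue the given word using independent, uniformly distributed signs. This gives a random good sequence $z$ with non-atomic law.

Fix $(n,w)$ with $L_0\le|w|\le5d^3n$, and put $\varrho=\max(n,\ell,\ell',L)$. Let $i\ge2\varrho$ and condition on $z|_i$. This determines whether $(n,w)$ is a side branch of $x$; suppose that it is.

\smallskip\noindent\emph{Claim. There is a choice of the next sign which guarantees $\Delta_x(n,w)\ge K^{-i}$.}
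\smallskip

Consider the linear form
\[
\psi=f|_{q_n}\circ A_{n+1}\cdots A_{\ell+i}\qquad\text{on }q_{\ell+i}=V.
\]
The product has at most $2i$ factors, all determined by $z|_i$. By Lemmas \ref{lem:coordinates} and \ref{lem:transverse},
\[
|f(v_n)|\ge K^{-i}|\psi(v_{\ell+i})|\qquad\text{and}\qquad\|\psi|_{W_{\ell+i}}\|\ge K^{-i}.
\]
Use $(\mathsf x,\mathsf z)$ as coordinates on the flat hyperplane $W_{\ell+i}$, and write the restriction of $\psi$ as $\psi_0\mathsf x+\psi_1\cdot\mathsf z$.

The form $f$ depends on the remaining letters of $z$ only through $p_n^{k-1}$, and at least $i/2$ letters after time $n$ are already known. By Lemma \ref{lem:pingpong}(1) and \eqref{eq:variation}, the vector $(\psi_0,\psi_1)$ is determined by $z|_i$ up to an error $K^ie^{-Ti/4}$. Since $K$ does not depend on $T$, for large $T$ this error is at most $\epsilon$ times the norm of $(\psi_0,\psi_1)$.

Compute $(\psi_0,\psi_1)$ for one good continuation. Choose the sign $\mathsf z\in\{\pm\frac12\}^{d-m-1}$ so that
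\[
|\psi_0+\psi_1\cdot\mathsf z|=|\psi_0|+\tfrac12\|\psi_1\|_1 .
\]
Suppose that $z_{i+1}$ has this sign. Then $v_{\ell+i}$ lies in $W_{\ell+i}$ by Lemma \ref{lem:blender}, and has coordinates $(1,\mathsf z+O(\epsilon))$ by Lemma \ref{lem:coordinates}(2). So $|\psi(v_{\ell+i})|\ge K^{-i}$ for every good continuation. This proves the claim.

The claim also holds for a side branch of $x'$. Let $E:q\to q'$ be the projection along $p^k$. It is uniformly bi-Lipschitz, maps $W_\ell$ onto $W'_{\ell'}$, and maps $v_\ell$ to a multiple of $v'_{\ell'}$. By Lemma \ref{lem:pingpong}(1), $z|_i$ determines $E$ up to $Ce^{-Ti/2}$. So the argument applies to
\[
\psi=f|_{q'_n}\circ A'_{n+1}\cdots A'_{\ell'}\circ E\circ A_{\ell+1}\cdots A_{\ell+i}.
\]

Now fix the value of $K$ in the claim. Choose an integer $Q_1>2$ with
\[
(\#\cS)^{5d^3+1}(1-2^{-d})^{Q_1-2}\le\tfrac15,
\]
and put $Q=Q_1\log K$. Each sign has probability at least $2^{-d}$. Applying the claim for $2\varrho\le i<Q_1\varrho$, we see that $(n,w)$ violates the required bound for $x$ with probability at most $(1-2^{-d})^{(Q_1-2)\varrho}$. The same is true for $x'$. For each $n$ there are at most $(\#\cS)^{(5d^3+1)\varrho}$ words $w$ to consider. So the probability of any violation is at most $2\sum_{n\ge1}5^{-n}=1/2$. The complementary event is uncountable, since the law of $z$ has no atoms.
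\end{proof}

We now make the last requirement on $T$. Choose $\delta\in(0,1)$ such that
\begin{equation}\label{eq:T}
\varkappa^{1-\delta}<e^{-Q\delta},\qquad\text{and assume}\qquad T>12Q/\delta .
\end{equation}

\begin{definition}
A sequence $x\in\cB^\N$ is \emph{Diophantine} if it is not eventually periodic and $\Delta_x(n,w)\ge e^{-Qn}$ for all branches with $n$ large enough and $L_0\le|w|\le5d^3n$. We put
\[
\cY=\{(\xi_0(x),\chi):x\text{ is Diophantine},\ \chi\in\fa\}\subset\Hor,\qquad
\mu_y=\sum_{\ga\in\Ga}\delta_{\ga y}.
\]
\end{definition}

\begin{lemma}\label{lem:closed}
The set $\cY$ is non-empty. For $y\in\cY$, the measure $\mu_y$ is Radon, and the flag of $y$ has trivial stabilizer in $\Ga$.
\end{lemma}

\begin{proof}
All but countably many of the sequences $uz$ given by Proposition \ref{prop:avoid} are Diophantine. Since $T>4Q$, Lemma \ref{lem:returns} shows that only finitely many elements of $\Ga$ move $y$ into a given compact set. The sets $\cC^j_s$ are disjoint, so the limit map from infinite reduced words to $j$-planes is injective and equivariant. An element fixing $\xi_0(x)$ therefore fixes the infinite word $x$. It is trivial because $x$ is not eventually periodic.
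\end{proof}

\subsection{Matching the cocycle}

For a word $u$ in $\cA$ and $z\in\cB^\N$, put
\[
\Sigma(u,z)=\sigma\big(u,\xi_{|u|}(uz)\big).
\]
If $z$ is good for the link $(u,u')$, then Lemma \ref{lem:blender} gives
\begin{equation}\label{eq:gamma}
u'u^{-1}\big(\xi_0(x),\chi\big)=\big(\xi_0(x'),\ \chi+\Sigma(u',z)-\Sigma(u,z)\big).
\end{equation}

\begin{lemma}\label{lem:cocycle}
Let $x^1,x^2\in\cB^\N$, $\chi\in\fa$ and $\varepsilon'>0$. For infinitely many $N$ there are a link $(u,u')$ and a good word of length $L$ such that:
\begin{enumerate}
\item $u$ begins with $x^1|_N$, $u'$ begins with $x^2|_N$, and $\ell,\ell',L\le3N$;
\item $\|\Sigma(u',z)-\Sigma(u,z)-\chi\|<\varepsilon'$ for all $z$ beginning with the good word.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, constants may depend on the representation. The vector $\Sigma(u,z)$ is a Birkhoff sum of the H\"older function $\Phi(x)=\sigma(x_1,\xi_1(x))$ on $\cA^\Z$. Let $\Phi_0$ be the value of $\Phi$ at the constant sequence $b$. By H\"older continuity, the limits
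\begin{gather*}
\phi_-(v)=\lim_{l\to\infty}\big(\Sigma(vb^l,b^\infty)-l\Phi_0\big),\qquad
\phi_+(a,z)=\lim_{l\to\infty}\big(\Sigma(b^la,z)-l\Phi_0\big),\\
\phi(w)=\lim_{l\to\infty}\big(\Sigma(b^lwb^l,b^\infty)-2l\Phi_0\big)
\end{gather*}
exist, and $\phi_+$ is continuous in $z$. Cutting each block $b^l$ in the middle, we obtain
\begin{multline}\label{eq:additive}
\Sigma(v\,b^lw_1b^l\cdots w_hb^l\,a,\ z)\\
=\phi_-(v)+\sum_{i=1}^h\phi(w_i)+\phi_+(a,z)+(h+1)l\Phi_0+o(1)
\end{multline}
as $l\to\infty$. For fixed $h$, the error is uniform in the words and in $z$.

Let $w$ be a non-empty word in $\cB$. As $n\to\infty$, $\phi(w^{n+1})-\phi(w^n)$ converges to the sum of $\Phi$ over the periodic orbit of $w$. This sum is $\sigma(w,\xi)$, where $\xi$ is the flag of eigenspaces of $w$ with the $k$-th and $(k+1)$-st eigenlines exchanged. It is therefore $\lambda(w)$ with those two coordinates exchanged. By Theorem \ref{thm:Benoist} and Proposition \ref{prop:groups}, the vectors $\phi(w)$ generate a dense subgroup of $\fa$.

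Put $v=x^1|_N\,x^2|_N$ and $v'=x^2|_N\,x^1|_N$. Both $\phi_-(v)$ and $\phi_-(v')$ are at bounded distance from $\phi(x^1|_N)+\phi(x^2|_N)$. So $\phi_-(v')-\phi_-(v)$ converges to some $\chi_-$ along a sequence of integers $N$.

Let $z^\circ$ be a good sequence for the link $(b,b')$, and put $\chi_+=\phi_+(b',z^\circ)-\phi_+(b,z^\circ)$. Choose $L$ so that this difference changes by less than $\varepsilon'/4$ when $z^\circ$ is changed after $L$ letters. Choose words $w_i,w_i'$ in $\cB$, possibly empty, such that
\[
\Big\|\chi_-+\sum_{i=1}^h\big(\phi(w'_i)-\phi(w_i)\big)+\chi_+-\chi\Big\|<\varepsilon'/4,
\]
and set
\[
u=v\,b^lw_1b^l\cdots w_hb^l\,b,\qquad u'=v'\,b^lw'_1b^l\cdots w'_hb^l\,b'.
\]
As $l\to\infty$, the pair $(q,q')$ of this link tends to that of $(b,b')$, uniformly in $N$. Flatness is an open condition and $\cB^\N$ is compact, so $z^\circ|_L$ is good for $(u,u')$ when $l$ is large. Fix such an $l$ for which the error in \eqref{eq:additive} is less than $\varepsilon'/8$. Then (1) and (2) hold for all large $N$ in our sequence.
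\end{proof}

\subsection{The linking theorem}

\begin{theorem}\label{thm:link}
For any $y^1,y^2\in\cY$, possibly equal, the measure $\mu_{y^1}+\mu_{y^2}$ is a limit of measures $\mu_y$ with $y\in\cY$. The flags of these points $y$ can be chosen outside any given countable set.
\end{theorem}

\begin{proof}
Write $y^i=(\xi_0(x^i),\chi^i)$. Apply Lemma \ref{lem:cocycle} with $\chi=\chi^2-\chi^1$, along a sequence for which $\varepsilon'\to0$ and $N\to\infty$. For each resulting link and good word, choose $z$ by Proposition \ref{prop:avoid}. After discarding countably many choices, $x=uz$ is Diophantine and $\xi_0(x)$ avoids the given set. Put
\[
y=(\xi_0(x),\chi^1),\qquad y'=u'u^{-1}y .
\]
Then $y\to y^1$, and $y'\to y^2$ by \eqref{eq:gamma}.

Fix $\varphi\in C_c(\Hor)$. The points $y,y',y^1,y^2$ stay in a compact set. So there is $R$ such that an element moving one of them into the support of $\varphi$ has cocycle of norm at most $R$ at that point. Take $n_0$ from Lemma \ref{lem:returns}. Increase it so that, for $n\ge n_0$, the Diophantine inequalities hold for $x^1$ and $x^2$, and $\frac12e^{-Qn}>e^{-Tn/4}$.

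By \eqref{eq:tripod}, $\mu_y(\varphi)$ is the sum of the terms $\varphi(w(x|_n)^{-1}y)$ over the side branches of $x$ and the terms $\varphi(w(x'|_n)^{-1}y')$ over the side branches of $x'$. We claim that for large $N$ all terms with $n\ge n_0$ vanish. By Lemma \ref{lem:returns}, a non-zero term for $x$ would have
\[
L_0\le|w|\le5d^3n\quad\text{and}\quad\Delta_x(n,w)\le e^{-Tn/4}.
\]

Suppose that $n\le\delta N$. Then $(n,w)$ is also a branch of $x^1$, and $\xi_n(x)$ is within $C\varkappa^{N-n}$ of $\xi_n(x^1)$. By \eqref{eq:T}, for large $N$,
\[
\Delta_x(n,w)\ge e^{-Qn}-C\varkappa^{(1-\delta)N}\ge\tfrac12e^{-Qn}>e^{-Tn/4}.
\]
Suppose instead that $n>\delta N$. Then $\max(n,\ell,\ell',L)\le3n/\delta$. By Proposition \ref{prop:avoid} and \eqref{eq:T},
\[
\Delta_x(n,w)\ge e^{-3Qn/\delta}>e^{-Tn/4}.
\]
Both cases are contradictory. The same argument applies to $x'$, with $x^2$ in place of $x^1$. This proves the claim.

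Let $\Ga_i$ be the finite set of elements $w(x^i|_n)^{-1}$, where $(n,w)$ is a branch of $x^i$ with $n<n_0$ and $|w|\le5d^3n_0$. Lemma \ref{lem:returns} and the claim give, for large $N$,
\[
\mu_y(\varphi)=\sum_{\ga\in\Ga_1}\varphi(\ga y)+\sum_{\ga\in\Ga_2}\varphi(\ga y'),
\qquad
\mu_{y^i}(\varphi)=\sum_{\ga\in\Ga_i}\varphi(\ga y^i).
\]
Hence $\mu_y(\varphi)\to\mu_{y^1}(\varphi)+\mu_{y^2}(\varphi)$.
\end{proof}

By induction, the conclusion of Theorem \ref{thm:link} holds for every finite sum of at least two measures $\mu_y$, $y\in\cY$.

\section{Exotic measures and minimal sets}\label{sec:measures}

The two constructions of this section use only Lemma \ref{lem:closed}, Theorem \ref{thm:link}, and the invariance of $\cY$ under translations.

\subsection{Generic measures}

Let $\mathscr C$ be the closure of $\{c\mu_y:c>0,\ y\in\cY\}$ in the Polish space of Radon measures on $\Hor$. Its elements are $\Ga$-invariant. It is invariant under translations, and it is a convex cone by Theorem \ref{thm:link}.

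\begin{theorem}\label{thm:generic}
A residual set of measures $\mu\in\mathscr C$ are ergodic, are non-atomic, have support containing $\La\times\fa$, and satisfy $\mu^\chi\perp\mu$ for all $\chi\ne0$.
\end{theorem}

\begin{proof}
\emph{Support.} Let $U$ be an open set meeting $\La\times\fa$. Every orbit closure in $\F$ contains $\La$, and $\cY$ is invariant under translations. So $\mu_y(U)>0$ for some $y\in\cY$. Adding small multiples of $\mu_y$ shows that the open condition $\mu(U)>0$ is dense in $\mathscr C$. Now let $U$ range over a countable base.

\emph{Ergodicity.} Let $\varphi_1,\varphi_2$ range over a countable dense family in $C_c(\Hor)$, and let $n\ge1$. Consider the set of $\mu$ for which some invariant measure $\mu'\le\mu$ satisfies
\[
|\mu'(\varphi_1)\mu(\varphi_2)-\mu'(\varphi_2)\mu(\varphi_1)|\ge1/n .
\]
This set is closed, since measures dominated by a convergent sequence form a precompact family. The union of these sets is the set of non-ergodic measures. It contains no $c\mu_y$, so it is meager.

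\emph{Atoms.} The set of measures with an atom of mass at least $1/n$ in a given compact set is closed. The average of $\mu_y^\chi$ over a small ball in $\fa$ belongs to $\mathscr C$, is non-atomic, and is close to $\mu_y$. So this closed set has empty interior.

\emph{Translates.} Consider the set of $\mu$ such that $\mu^\chi=c\mu$ for some $\chi$ and $c$ with $\|\chi\|,c\in[1/n,n]$. It is closed. It contains no positive multiple of any $\mu_y$, because the flag of $y$ has trivial stabilizer. So a generic $\mu$ is not proportional to any of its non-trivial translates. Two invariant ergodic Radon measures that are not proportional are singular.
\end{proof}

\subsection{Minimal sets}

\begin{theorem}\label{thm:minimal}
For every metrizable Choquet simplex $\mathbf K$ there is a closed $\Ga$-minimal set $Z\subset\overline{\Ga\cY}$ whose cone of invariant Radon measures has a base affinely homeomorphic to $\mathbf K$. These measures are non-atomic, and $Z\cap(Z+\chi)=\emptyset$ for all $\chi\ne0$.
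\end{theorem}

\begin{proof}
By \cite{Dow}, $\mathbf K$ is the simplex of invariant probability measures of a minimal Cantor system. By \cite{HPS}, this system has a model on a simple Bratteli diagram. So there are finite sets $\cV_n$, with $\cV_0$ a point, and $\cV_n\times\cV_{n+1}$ matrices $M_n$ of positive integers such that $\mathbf K$ is the base $\{c_0=1\}$ of the cone
\begin{equation}\label{eq:cone}
\{(c_n)_{n\ge0}:c_n\in\R_{\ge0}^{\cV_n},\ c_n=M_nc_{n+1}\}.
\end{equation}
After doubling the matrices, we may assume that all entries are at least $2$.

Fix a metric on $\Hor$. We will choose points $y_{n,v}\in\cY$, $v\in\cV_n$, whose flags lie in distinct $\Ga$-orbits. Their orbits form a closed discrete set $Y_n$. We will also choose compact neighborhoods $O_{n,v}$ of these points, and precompact open sets $\Omega_n$ exhausting $\Hor$, with $\overline{\Omega_n}\subset\Omega_{n+1}$, $y_{n,v}\in\Omega_n$ and $Y_n\cap\partial\Omega_n=\emptyset$. An \emph{$n$-cell of type $v$} is a set $\ga O_{n,v}$ with $\ga y_{n,v}\in\Omega_n$. We require the following.
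\begin{enumerate}
\item[(a)] The $n$-cells are disjoint subsets of $\Omega_n$ of diameter at most $2^{-n}$.
\item[(b)] If $2^{-n}\le\|\chi\|\le n$, then $O_{n,v}+\chi$ lies in $\Omega_n$ and meets no $n$-cell.
\item[(c)] An $(n+1)$-cell meeting $\overline{\Omega_n}$ lies in the interior of an $n$-cell. Each $n$-cell of type $v$ contains exactly $M_n(v,w)$ of the $(n+1)$-cells of type $w$.
\end{enumerate}
Once the points of level $n$ are given, (a) and (b) hold if $\Omega_n$ is large and the $O_{n,v}$ are small. Indeed, no non-trivial translate of $y_{n,v}$ lies in $Y_n$. Next, by Theorem \ref{thm:link}, choose the points $y_{n+1,w}$ one at a time, with flags in distinct orbits, so that
\[
\mu_{y_{n+1,w}}\quad\text{is close to}\quad\sum_{v\in\cV_n}M_n(v,w)\,\mu_{y_{n,v}} .
\]
These measures take integer values. So if they are close enough, the orbit of $y_{n+1,w}$ has exactly $M_n(v,w)$ points in the interior of each $n$-cell of type $v$, and no other point in $\overline{\Omega_n}$. Then (c) holds if the $O_{n+1,w}$ are small. This completes the induction.

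Let $Z$ be the set of points that lie in an $n$-cell for all large $n$. By (a) and (c), $Z$ is the set of limits of convergent sequences $(z_n)$ with $z_n\in Y_n$. So it is closed and $\Ga$-invariant. Moreover $Z\cap\Omega_n$ is covered by the $n$-cells, and the traces of the cells on $Z$ are non-empty compact open sets forming a base of its topology.

By (c), an orbit meeting some $(n+1)$-cell meets every $n$-cell. Hence $Z$ is minimal. By (b), $Z+\chi\ne Z$ for $\chi\ne0$, and distinct minimal sets are disjoint.

An invariant Radon measure $\mu$ on $Z$ gives a point of the cone \eqref{eq:cone}, namely $c_n(v)=\mu(O_{n,v})$. These numbers are the masses of all cells. So they determine $\mu$, and they determine the vague topology. Conversely, let $(c_n)$ belong to the cone. The invariant measure $\sum_vc_n(v)\mu_{y_{n,v}}$ gives mass $c_l(v)$ to each $l$-cell of type $v$ for $l\le n$, and no mass to the rest of $\Omega_l$. These measures therefore converge to an invariant Radon measure on $Z$ with the prescribed masses. Finally, $\max c_{n+1}\le\frac12\max c_n$, so there are no atoms.
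\end{proof}

\subsection{Theorems in the introduction}

Let $d\ge10$ and $k\le d/2$. Condition \eqref{eq:j} holds with $j=k+2$ if $k\le3$, and with $j=3$ if $k\ge4$. The first choice needs only $d\ge6$ for $k=1$, and $d\ge8$ for $k=2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal O$ be the interior of the set of adapted representations with saturated limit set. By Proposition \ref{prop:groups} and Lemma \ref{lem:saturated}, it contains a representation into any given lattice, and (1) holds. For $\rho\in\mathcal O$ we have $\cY\subset\La\times\fa$. By the duality of Section \ref{sec:prelim}, items (2) and (3) follow from Theorems \ref{thm:generic} and \ref{thm:minimal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
That (2) implies (1) is Theorem \ref{thm:CK}. If (2) fails, there is $k\le d/2$ such that neither $k$ nor $d-k$ lies in $\theta$. The groups of Theorem \ref{thm:main} for this $k$ are $\Ps_\theta$-Anosov and have exotic measures on $\E_\Ga$. Since Burger--Roblin measures are $\As$-quasi-invariant, (1) fails.
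\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Borel}]
Take $k=1$ and restrict the adapted representations to $\langle\cA\rangle$. By Proposition \ref{prop:groups}, this gives an open set of Zariski dense Borel Anosov representations, containing representations into every lattice. Apply Theorem \ref{thm:minimal}. The resulting minimal set is either contained in $\E_\Ga$ or disjoint from it. It carries an exotic measure, so Theorem \ref{thm:CK} rules out the first possibility.
\end{proof}

\end{document}
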